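# Exact Phase Diagram of Vortices in Dirac Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically the phase diagram of nodeless vortices of the Dirac Gross-Pitaevskii equations (GPE), for every winding number. It depends on only two combinations of the interaction strengths and the Haldane gap. Three explicit curves, meeting at a triple point, separate A-vortices, B-vortices and multiple core vortices. We prove existence in all three phases. We prove uniqueness everywhere except in the part of the B phase with weak inter-component interaction. There uniqueness fails: A- and B-vortices coexist in an explicit parameter range. On approaching the A phase, the B-vortex develops a circular domain wall whose radius obeys a closed formula independent of the winding number.

## 1. Introduction

Bosons on a honeycomb lattice have Dirac nodes in their spectrum [1], and pumping can make bosonic quasi-particles condense out of equilibrium [2]. Sukhachov, Banerjee and Balatsky combined these ideas in a model of a Dirac Bose-Einstein condensate (Dirac BEC) [3]. Its two sublattice components obey a nonlinear Dirac equation, so their winding numbers in a vortex differ by one.

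Haddad, O'Hara and Carr computed such vortices by numerical shooting for equivalent sublattices [4,5]. Schaltegger and Balatsky added a Haldane gap, unequal repulsions and an inter-component interaction [6]. They found three classes of vortices and mapped them in the sector $\ell_a=1$ by shooting and clustering. Their numerics lose reliability near the phase boundaries, and they give no diagram for $\ell_a=0$.

Rigorous work on related Dirac equations concerns solutions that decay at infinity [7–10]. Existence and uniqueness on a nonzero background are known for scalar [11] and two-component [12] Ginzburg-Landau vortices. To our knowledge, neither has been proved for vortices of a Dirac BEC.

Here we establish the following for all winding numbers:

1. The Haldane gap can be scaled away, which leaves a two-dimensional phase diagram with explicit boundaries.
2. A nodeless vortex of the indicated class exists in each phase. It is unique, except in one part of the B phase.
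3. In that part, two classes can coexist. This occurs at the parameters used in Ref. [6] to illustrate the B-vortex.
4. The core of the B-vortex diverges at the boundary with the A phase, with an exactly known exponent and prefactor.

Section 2 introduces the model, Section 3 states the results, and Section 4 concludes. All proofs are in the Appendix.

## 2. Minimal model of Dirac BEC

The stationary Dirac GPE of Refs. [3,6] are

$$
\begin{aligned}
\epsilon_a\psi_a&=-iv(\partial_x-i\partial_y)\psi_b+(g_an_a+g_{ab}n_b)\psi_a,\\
\epsilon_b\psi_b&=-iv(\partial_x+i\partial_y)\psi_a+(g_bn_b+g_{ab}n_a)\psi_b .
\end{aligned}\tag{1}
$$

Here $n_j=|\psi_j|^2$ and $\epsilon_{a,b}=\mu-c_0\mp\Delta$, where $\mu$ is the chemical potential, $c_0$ the node energy and $\Delta$ the Haldane gap. We assume $\epsilon_a,\epsilon_b,g_a,g_b>0$ and $g_{ab}>-\sqrt{g_ag_b}$. Reference [6] uses the three parameters $g_b/g_a$, $g_{ab}/g_a$ and $\tilde\Delta=\epsilon_b/\epsilon_a$. We define

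$$
\Lambda=\frac{1}{\tilde\Delta}\sqrt{\frac{g_b}{g_a}},\qquad \gamma=\frac{g_{ab}}{\sqrt{g_ag_b}}>-1,\qquad \mu_a=\Lambda^{1/2},\quad\mu_b=\Lambda^{-1/2}.
$$

Let $\ell_a=\ell\ge0$ and $\ell_b=\ell+1$. Negative windings follow by exchanging the sublattices. We measure $r$ in units of $v/\sqrt{\epsilon_a\epsilon_b}$ and put

$$
\psi_a=\sqrt{\frac{\epsilon_a}{g_a\mu_a}}\,u(r)e^{i\ell\varphi},\qquad \psi_b=i\sqrt{\frac{\epsilon_b}{g_b\mu_b}}\,w(r)e^{i(\ell+1)\varphi}.
$$

Then (1) becomes

$$
\begin{aligned}
u'&=\frac{\ell}{r}u-Qw, & Q&=\mu_b-w^2-\gamma u^2,\\
w'&=-\frac{\ell+1}{r}w+Pu, & P&=\mu_a-u^2-\gamma w^2 .
\end{aligned}\tag{2}
$$

Only $\Lambda$ and $\gamma$ remain.

Up to a global phase, a nonzero solution regular at the origin is real and is fixed by one number $\alpha>0$:

$$u\sim\alpha r^\ell,\qquad w/u=P(0)\,r/(2\ell+2)+O(r^3).$$

The functions $u/r^\ell$ and $w/r^{\ell+1}$ depend continuously on $(r,\alpha,\Lambda)$, including at $r=0$. This follows by the usual contraction argument for the integrated form of (2).

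We call a regular solution **nodeless** if $u,w>0$ for all $r>0$. No condition at infinity is part of this definition. Following Ref. [6], we classify it by its limit as $r\to\infty$:

- An *A-vortex* has $(n_a,n_b)\to(\epsilon_a/g_a,0)$.
- A *B-vortex* has $(n_a,n_b)\to(0,\epsilon_b/g_b)$.
- A *multiple core vortex* tends to a uniform state with both densities positive.

## 3. Results

### 3.1 $\ell_a\ge1$ sectors

Let T be the point $\Lambda=\gamma=1$. The rest of parameter space splits into three regions.

| Region | In terms of $\Lambda,\gamma$ | In the parameters of Ref. [6] |
|---|---|---|
| A | $\Lambda\le1,\ \gamma\le1/\Lambda$ | $g_b/g_a\le\tilde\Delta^2,\ \ g_{ab}/g_a\le\tilde\Delta$ |
| B | $\Lambda>1,\ \gamma\le\Lambda$ | $g_b/g_a>\tilde\Delta^2,\ \ g_{ab}/g_b\le1/\tilde\Delta$ |
| M | $\gamma>\max(\Lambda,1/\Lambda)$ | $g_{ab}/g_a>\tilde\Delta,\ \ g_{ab}/g_b>1/\tilde\Delta$ |

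**Theorem 1 (phase diagram).** *Let $\ell\ge1$.*

- *In region A there is exactly one nodeless solution, and it is an A-vortex.*
- *In region M there is exactly one nodeless solution, and it is a multiple core vortex.*
- *In region B there is a nodeless B-vortex. If $\gamma\ge1$, it is the only nodeless solution.*
- *At T there is exactly one nodeless solution. It satisfies*
$$\frac{g_an_a}{\epsilon_a}\to\frac{\ell+1}{2\ell+1},\qquad \frac{g_bn_b}{\epsilon_b}\to\frac{\ell}{2\ell+1}.$$

*In particular, a nodeless B-vortex exists if and only if the parameters lie in region B.*

The boundaries do not depend on $\ell$. The winding number selects the background only at T, where the uniform states form a continuous family.

The examples in Figs. 1–3 of Ref. [6] have $(\Lambda,\gamma)=(1,0)$, $(1.25,0)$ and $(1,1.1)$. They lie in A, B and M, in agreement with the reported classes. The theorem also revises two statements made there.

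First, the onset of multiple core vortices near $g_{ab}\approx0.7g_a$ is not intrinsic. Region M is reached for any $g_{ab}>0$ once $\tilde\Delta$ and $g_b$ are small enough.

Second, lowering $g_b$ favours the A-vortex, not the B-vortex. At $\Delta=0$ there is no nodeless B-vortex with $g_b\le g_a$. As a check, setting $g_b=g_{ab}=0$ in (1) and eliminating $\psi_b$ gives the Ginzburg-Landau equation for $\psi_a$.

The restriction $\gamma\ge1$ in region B cannot be removed.

**Theorem 2 (coexistence).** *Let $\ell\ge1$, $\Lambda>1$ and*

$$\gamma<\frac{\ell+1}{\Lambda}-\ell\Lambda .\tag{3}$$

*Then a nodeless A-vortex exists in addition to the B-vortex.*

For every $\gamma<1$, condition (3) holds on an interval of $\Lambda$ just above 1. For $g_{ab}=0$ it reads $\Lambda^2<1+1/\ell$, which includes the point $\Lambda=1.25$, $\ell=1$. So the A-vortex does not turn into the B-vortex at $\Lambda=1$. Instead, the B-vortex enters from infinite radius.

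**Theorem 3 (core size).** *Fix $\ell$ and $-1<\gamma<1$, and put $k=\sqrt{(1-\gamma)/2}$. For $\Lambda>1$ close to 1, every nodeless B-vortex has exactly one radius $R>0$ at which $\epsilon_an_a=\epsilon_bn_b$. Moreover,*

$$\lim_{\Lambda\downarrow1}\,(\Lambda-1)R=\frac{\arccos k}{\sqrt{1-k^2}} .\tag{4}$$

For $g_{ab}=0$ the limit is $\pi/(2\sqrt2)$. This divergence accounts for the large cores seen near the A–B boundary in Ref. [6].

### 3.2 $\ell_a=0$ sector

For $\ell=0$, the value $\alpha^2=\mu_a$ gives the *uniform state* $u\equiv\sqrt{\mu_a}$, $w\equiv0$.

**Theorem 4.** *Let $\ell=0$. The statements of Theorem 1 for regions B and M hold unchanged, and so does Theorem 3. In region A and at T there is no nodeless solution.*

The uniform state thus takes the place of the A-vortex, and the phase boundaries are the same as in the other sectors.

## 4. Conclusion

The phase diagram of nodeless Dirac BEC vortices is governed by the curves $\Lambda=1$, $\gamma=\Lambda$ and $\gamma=1/\Lambda$ in every topological sector. Outside the part $\gamma<1$ of region B, the nodeless solutions are completely classified. Inside that part we have proved existence, coexistence in the range (3), and the law (4).

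We have not shown that the B-vortex is unique among B-vortices when $\gamma<1$, nor that (3) is sharp. Radially excited vortices and dynamical stability are not addressed.

## Appendix: Analytical methods

We first reduce (2) to an equation for the pseudo-spin angle. We then construct solutions by shooting, identify their far fields, prove uniqueness and compute the core size. The shooting strategy is classical [7,8,11]. Unless stated otherwise, $\ell\ge0$.

### A.1 Pseudo-spin angle

Put $m=\ell+\frac12$ and $s=w/u$. Define $n>0$ and $\theta$, with $\theta(0)=0$, by

$$\sqrt{\mu_a}\,u=\sqrt n\cos\theta,\qquad\sqrt{\mu_b}\,w=\sqrt n\sin\theta .$$

Thus $\tan^2\theta=s^2/\Lambda=\epsilon_bn_b/(\epsilon_an_a)$. Let

$$
\begin{aligned}
N(\theta)&=\Lambda^{-1}\cos^4\theta+2\gamma\cos^2\theta\sin^2\theta+\Lambda\sin^4\theta>0,\\
N_\theta&=2\sin2\theta\,\big[(\gamma-\Lambda^{-1})\cos^2\theta+(\Lambda-\gamma)\sin^2\theta\big],\\
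h&=1-\frac{m\sin2\theta}{r},\qquad E=\frac{nh}{2}-\frac{Nn^2}{4}.
\end{aligned}
$$

On $[0,\pi/2]$, $N$ is maximal at $\theta_*=0$ in region A, at $\theta_*=\pi/2$ in region B, and at an interior point $\theta_*$ in region M.

Substitution in (2) gives

$$\theta'=h-Nn,\qquad (rn)'=2mn\cos2\theta+\tfrac12rn^2N_\theta .\tag{5}$$

From (5) we obtain

$$(r^2E)'=\tfrac12rn,\qquad 4NE=h^2-\theta'^2,\tag{6}$$

$$(r\theta')'=1-2mh\cos2\theta-2rEN_\theta .\tag{7}$$

The first identity in (6), which is of Pohozaev type, shows that $E>0$. Hence, as long as $0\le\theta\le\pi/2$,

$$|\theta'|<h\le1,\qquad 2E\le n\le2/\min N .\tag{8}$$

These bounds do not depend on $\alpha$.

Set $I(\theta)=\int_\theta^{\pi/2}d\vartheta/N(\vartheta)$ and $\hat E=E-I(\theta)/(2r)$. In the same range of $\theta$, (5) and (6) give

$$\hat E'=\frac{\theta'^2}{2Nr}+\frac{mh\sin2\theta}{2Nr^2}+\frac{I}{2r^2}\ge0 .\tag{9}$$

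Finally, at a point with $u,w>0$ and $\theta'=0$, we have $\theta''=m\sin2\theta/r^2-Nn'$. At such a point all nonvanishing quadratic forms in $(u,w)$ have the same logarithmic derivative. Therefore:

**(∗)** *If $u,w>0$, $\theta'=0$, and some quadratic form that is positive there has negative derivative, then $\theta''>0$.*

### A.2 Shooting argument

Fix $\theta_1\in(0,\pi/2]$ such that $\theta''>0$ whenever $\theta=\theta_1$ and $\theta'=0$. By (7), $\theta_1=\pi/2$ is always admissible. We use this value except in the proof of Theorem 2.

Call $\alpha$ an *undershoot* if $\theta$ reaches $\theta_1$ while $w$ is still positive. Call it an *overshoot* if $w$ returns to zero first, or is negative from the start.

**Lemma 1.** *Both sets are open. All small $\alpha$ are undershoots and all large $\alpha$ are overshoots. Hence*

$$\alpha_*=\sup\{\alpha:\ (0,\alpha)\text{ consists of undershoots}\}$$

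*gives either a solution with $0<\theta<\theta_1$ for all $r>0$, or the uniform state.*

*Proof.* The first arrival at $\theta_1$ is transversal, by the choice of $\theta_1$. The first return to $\theta=0$ is also transversal. Indeed, $\theta=\theta'=0$ implies $r\theta''=-2\ell$ by (7), which rules out a tangency from above if $\ell\ge1$. If $\ell=0$, it implies that the solution is the uniform state. So both sets are open.

As $\alpha\to0$, $(u,w)/\alpha$ tends to a multiple of $(J_\ell,\mu_aJ_{\ell+1})$. The first positive zero of the Bessel function $J_\ell$ precedes that of $J_{\ell+1}$, so small $\alpha$ are undershoots.

If $\alpha$ is not an overshoot, (8) gives $0\le\theta\le\theta_1/2$ for $r\le r_0=\theta_1/2$. There $u'/u\ge\ell/r-C$, so $u(r_0)\ge\alpha r_0^\ell e^{-Cr_0}$. By (8), this bounds $\alpha$.

By openness, $\alpha_*$ belongs to neither set. By (8), its solution is global. ∎

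The same proof shows that, for $\theta_1=\pi/2$, openness holds jointly in $(\alpha,\Lambda)$ and the bounds on $\alpha$ are locally uniform in $\Lambda$.

### A.3 Classification of far fields

Consider a nodeless solution. By (8) and (9), $E$ has a limit $E_\infty$. Since $\theta$ is bounded, $|\theta'|$ cannot stay away from zero. So (6) gives

$$E_\infty\ge\frac1{4\max N}>0,$$

and $n$ is bounded away from zero at large $r$.

For any $r_j\to\infty$, a subsequence of $\theta(r_j+\cdot)$ converges in $C^1_{\rm loc}$ to a *limit profile* $\vartheta:\mathbb R\to[0,\pi/2]$. By (6) and (7),

$$\vartheta''=-2E_\infty N_\theta(\vartheta),\qquad\vartheta'^2=1-4E_\infty N(\vartheta).\tag{10}$$

Suppose all limit profiles are constants from a finite set. Then $\theta$ converges, $\theta'\to0$, and $n\to1/N$ by (5). So the solution tends to the corresponding equilibrium.

**Lemma 2.** *If $\gamma\ge1$, every nodeless solution has the far field stated in Theorem 1.*

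*Proof.* Away from T, we have $N_\theta>0$ on $(0,\theta_*)$ and $N_\theta<0$ on $(\theta_*,\pi/2)$. By (10), $(\vartheta-\theta_*)^2$ is convex and bounded on $\mathbb R$, hence constant. So $\theta$ tends to $0$, $\theta_*$ or $\pi/2$.

If $\theta\to\pi/2\ne\theta_*$, then $P\to\mu_a-\gamma\mu_b<0$. So $w'<-(\ell+1)w/r$ eventually, and $w\to0$, a contradiction.

If $\theta\to0\ne\theta_*$, then $Q\to\mu_b-\gamma\mu_a<0$. So $u'\ge\ell u/r+cw$ eventually, with $c>0$. For $\ell\ge1$ this makes $u$ unbounded. For $\ell=0$ it gives $\int^\infty w\,dr<\infty$. But $P'=2w(uQ-\gamma w')<0$ at large $r$ and $P\to0$, so $P>0$ there. Then $(rw)'=rPu>0$, which contradicts integrability.

At T we have $N\equiv1$, so $(r\theta')'=1-2m\cos2\theta+O(1/r)$. Define $\theta_0\in[0,\pi/4)$ by

$$\cos2\theta_0=\frac1{2m},\qquad\text{that is,}\qquad\tan^2\theta_0=\frac{\ell}{\ell+1}.$$

Fix $\varepsilon>0$. At large $r$, $(r\theta')'\ge c>0$ wherever $\theta\ge\theta_0+\varepsilon$. In this range $\theta'$ must be negative, since otherwise $\theta$ would go on to reach $\pi/2$. Nor can $\theta$ stay in this range forever, since $r\theta'$ would become positive. So $\theta<\theta_0+\varepsilon$ eventually. The lower bound follows in the same way, and $\theta\to\theta_0$. ∎

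For $\gamma<1$, let $\kappa=2k=\sqrt{2(1-\gamma)}\in(0,2)$, and define

$$
\begin{gathered}
\bar\mu=\tfrac12(\mu_a+\mu_b),\qquad\delta=\tfrac12(\mu_a-\mu_b),\\
\Sigma=u^2+w^2,\qquad D=u^2-w^2,\qquad p=uw,\\
q=\Sigma+\kappa p,\qquad\Gamma=\kappa\Sigma+4p,\qquad X=2m+\kappa r(\bar\mu-q).
\end{gathered}
$$

Equations (2) give

$$(rp)'=r\,[\delta\Sigma-D(\Sigma-\bar\mu)],\qquad(r\Sigma)'=2mD+rp\,(4\delta-\kappa^2D).\tag{11}$$

Adding these with weights $\kappa$ and 1,

$$(rq)'=XD+\delta r\Gamma,\qquad X'=\kappa(\bar\mu-DX-\delta r\Gamma).\tag{12}$$

**Lemma 3.** *If $\gamma<1$ and $\Lambda\le1$, every nodeless solution has $X>0$ and $D>0$ for all $r>0$, and is an A-vortex.*

*Proof.* Here $\delta\le0$. Since $X(0)=2m$, and $X'>0$ wherever $X=0$, we have $X>0$.

Suppose that $\theta'=0$ and $D\le0$ at some $r>0$. The condition $\theta'=0$ reads

$$\Sigma(\Sigma-\bar\mu)=\delta D-\frac pr\,(2m-\kappa^2rp).$$

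If $\Sigma\le\bar\mu$, then $(rp)'\le0$ by (11). If $\Sigma>\bar\mu$, then $X>0$ implies $2m-\kappa^2rp>0$. Hence $\Sigma-\bar\mu\le|\delta|$, and again $(rp)'\le0$. In both cases $p'<0$, so $\theta''>0$ by (∗).

Consequently, if $D$ ever reached zero, $\theta$ would increase from then on, and $D\le-c<0$ at large $r$. By (12), $X$ would grow exponentially. This contradicts $X\le2m+\kappa\bar\mu r$. So $D>0$, that is, $s<1$.

The bracket in $N_\theta$ equals $\cos^2\theta$ times a linear function of $s^2$. That function is negative at $s=0$ and equals $(1+\gamma)(1-\Lambda^{-1})\le0$ at $s=1$. So limit profiles are convex, hence constant. They have $s=0$, or else $s=1$ and $\Lambda=1$. The second case gives $\Sigma\to2/(1+\gamma)>\bar\mu$, which contradicts $X>0$. ∎

**Existence in Theorems 1 and 4.** In region A and at T, existence for $\ell\ge1$ follows from Lemmas 1–3. In regions B and M we use one more fact.

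*If the solution with $\alpha=\alpha_*$ has $\theta<\theta_*$ for all large $r$, then $E_\infty\le1/(4N(\theta_*))$.*

Suppose not. Choose $r_1$ with $\theta(r_1)<\theta_*$ and $\hat E(r_1)>1/(4N(\theta_*))$. These inequalities, and $u>0$ on $(0,r_1]$, persist for $\alpha$ slightly below $\alpha_*$. Such an $\alpha$ is an undershoot, so its $\theta$ reaches $\theta_*$ at some $r>r_1$ before leaving $[0,\pi/2]$. There (9) gives $4NE>1$, which contradicts (6) and (8).

The uniform state has $E=1/(4N(0))>1/(4N(\theta_*))$. So $\alpha_*$ gives a nodeless solution for $\ell=0$ as well. In region M, Lemma 2 identifies its far field.

In region B, the fact above gives $E_\infty=1/(4\Lambda)$. Then $\vartheta'^2=1-N/\Lambda$, which is positive on $[0,\pi/2)$. A limit profile other than $\pi/2$ would cross $\vartheta=0$ with nonzero speed, in one direction of $r$ or the other. This is impossible, so the solution is a B-vortex. ∎

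**Proof of Theorem 2.** Condition (3) says that the bracket in $N_\theta$ is negative at $\theta_0$. It also implies $\gamma<1/\Lambda$. So the parameters lie in region B, and $N_\theta<0$ on $(0,\theta_0]$.

At $\theta=\theta_0$ and $\theta'=0$, (7) gives $r\theta''=1-h-2rEN_\theta>0$. Lemma 1 with $\theta_1=\theta_0$ therefore yields a solution with $0<\theta<\theta_0$. Its limit profiles are convex, hence constant, hence zero. It is an A-vortex. ∎

### A.4 Comparison identity and uniqueness

We use a Picone-type identity, in the spirit of Ref. [13], that is built on a factorization of the interaction. The closing differential inequality is of the kind used in two-dimensional Liouville theorems [14].

Regard $E$ as a function of $(u,w,r)$:

$$E=\tfrac12(\mu_au^2+\mu_bw^2)-\tfrac14(u^4+2\gamma u^2w^2+w^4)-\frac{m\,uw}{r}.$$

Then (2) reads $u'=-E_w-u/(2r)$, $w'=E_u-w/(2r)$. The quartic form factorizes as $q\tilde q$, with positive definite factors:

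- for $\gamma<1$, take $q=\Sigma+\kappa p$ and $\tilde q=\Sigma-\kappa p$;
- for $\gamma\ge1$, take $q=u^2+\lambda w^2$ and $\tilde q=u^2+w^2/\lambda$, where $\lambda=\gamma+\sqrt{\gamma^2-1}$.

Make a linear change of $(u,w)$, with determinant $j>0$, that turns $q$ into the squared Euclidean norm. Let $\chi$ be twice the polar angle in the new plane. Then

$$\chi'=H_q,\qquad(rq)'=-rH_\chi,\qquad H=4jE=q\,f(\chi,r)-\tfrac12q^2g(\chi).$$

Both $f$ and $g$ are linear combinations of $1$, $\cos\chi$ and $\sin\chi$, and $g=2j\tilde q/q>0$. The image of the quadrant has opening angle at most $\pi/2$. So two points with $u>0$, $w\ge0$ have $|\chi_2-\chi_1|<\pi$.

**Lemma 4.** *At most one regular solution satisfies $u>0$, $w\ge0$ and $H_{\chi\chi}\ge0$ for all $r>0$.*

*Proof.* Take two such solutions, and let superscripts denote evaluation on each. Put $d=q_2-q_1$, $\omega=\chi_2-\chi_1$ and $H_{ik}=H(q_i,\chi_k,r)$. The form of $H$ gives four exact expansions:

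$$
\begin{aligned}
H_{12}-H_{11}&=H^{(1)}_\chi\sin\omega+H^{(1)}_{\chi\chi}(1-\cos\omega),\\
H_{21}-H_{22}&=-H^{(2)}_\chi\sin\omega+H^{(2)}_{\chi\chi}(1-\cos\omega),\\
H_{21}-H_{11}&=H^{(1)}_qd-\tfrac12g^{(1)}d^2,\\
H_{12}-H_{22}&=-H^{(2)}_qd-\tfrac12g^{(2)}d^2.
\end{aligned}
$$

The first two lines have the same sum as the last two. Insert $(rd)'=r(H^{(1)}_\chi-H^{(2)}_\chi)$ and $\omega'=H^{(2)}_q-H^{(1)}_q$, and divide by $1+\cos\omega$. With $t=\tan(\omega/2)$ and $\Phi=-rdt$, the result is

$$\Phi'=rt^2\big(H^{(1)}_{\chi\chi}+H^{(2)}_{\chi\chi}\big)+\frac r4\big(g^{(1)}+g^{(2)}\big)(1+t^2)d^2 .\tag{13}$$

Thus $\Phi(0)=0$, $\Phi'\ge crd^2$ and $\Phi'\ge c\Phi^2/r$, with $c>0$. If $d\not\equiv0$, then $\Phi(r_0)>0$ for some $r_0$. Integration then gives $1/\Phi(r_0)\ge c\ln(r/r_0)$ for all $r>r_0$, which is impossible. So $q_1\equiv q_2$, and therefore $\alpha_1=\alpha_2$. ∎

It remains to prove $H_{\chi\chi}\ge0$ along every nodeless solution.

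**Case $\gamma<1$, $\Lambda\le1$.** Use the coordinates $\sqrt{(1+k)/2}\,(u+w)$ and $\sqrt{(1-k)/2}\,(w-u)$. Then $j=\sqrt{1-k^2}$, $q\cos\chi=\Gamma/2$ and $q\sin\chi=-jD$. Since $X$ depends only on $q$ and $r$, differentiating the right side of the first equation in (12) with respect to $\chi$ gives

$$rH_{\chi\chi}=\frac{X\Gamma}{2j}-2j\delta rD .$$

This is positive by Lemma 3. It is also positive on the uniform state, where $X=1-\kappa\delta r$.

**Case $\gamma\ge1$.** Now $\tan(\chi/2)=\sqrt\lambda\,s$. Define

$$\zeta=\frac{r(\lambda P-Q)}{\sqrt\lambda}=r(\nu-\beta q),\qquad\nu=\frac{\lambda\mu_a-\mu_b}{\sqrt\lambda},\qquad\beta=\frac{\lambda-\gamma}{\sqrt\lambda}\ge0 .$$

Equations (2) give

$$G:=\frac{(rq)'}{q}=2m\cos\chi+\zeta\sin\chi,\qquad K:=\frac{rH_{\chi\chi}}{q}=2m\sin\chi-\zeta\cos\chi .$$

At T we have $\zeta=0$, so $K\ge0$. On the uniform state in region A, $K=rQ/\sqrt\lambda\ge0$. From now on we exclude T and consider a nodeless solution.

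*Step 1: $\nu<0$.* Then $\Lambda<1/\lambda\le1/\gamma$, so $N_\theta\le0$. By (7), $(r\theta')'\ge1$ wherever $\theta\ge\pi/4$. If $\theta$ reached $\pi/4$, it would go on to reach $\pi/2$. Hence $\theta<\pi/4$ and $\lambda s^2<\lambda\Lambda<1$. So $\cos\chi>0$ and $\zeta<0$, which gives $K>0$.

*Step 2: two forbidden regions.* Put

$$Y_+=P-\lambda Q-\frac{2ms}{r},\qquad Y_-=P-\lambda Q+\frac{2m\lambda}{rs}.$$

Direct computation gives

$$
\begin{gathered}
P-\lambda Q=\mu_a-\lambda\mu_b+\tfrac12(\lambda^2-1)\tilde q,\qquad s'=Y_++(\lambda+s^2)Q,\\
\tilde q'=\frac{2\ell}{r}\tilde q+\frac{2uw}{\lambda}Y_+=-\frac{2(\ell+1)}{r}\tilde q+\frac{2uw}{\lambda}Y_- .
\end{gathered}
$$

(a) *The solution never has both $Q<0$ and $Y_+>0$.*

These two inequalities would persist for all larger $r$. To see this, consider the first point where one fails. If $Y_+=0$ and $Q\le0$, then $s'\le0$ and $\tilde q'\ge0$, so $Y_+'>0$. If $Q=0$ and $Y_+>0$, then $s'>0$ and $u'\ge0$, so $w'>0$ and $Q'<0$. Neither is possible at a first failure.

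So $u$ would increase, and $P-\lambda Q$ would be positive and nondecreasing. But by Lemma 2, a far field with $u>0$ has $P=0$ and $Q\ge0$. This is a contradiction.

(b) *The solution never has both $s'>0$ and $Y_-<0$.*

These inequalities would also persist. If $Y_-=0$ and $s'\ge0$, then $\tilde q'<0$ and $Y_-'<0$. If $s'=0$ and $Y_-\le0$, then $\tilde q'<0$, so $\theta''>0$ by (∗). Again neither is possible at a first failure.

So $r^{2\ell+2}\tilde q$ would decrease forever, which contradicts the lower bound on $n$.

*Step 3: $\nu\ge0$.* As $r\to0$,

$$\frac Kr\to\frac{\sqrt\lambda\,\ell\,P(0)}{\ell+1}+\frac{Q(0)}{\sqrt\lambda}.$$

This is positive for $\ell\ge1$. For $\ell=0$, a nodeless solution has $P(0)>0$, so $w'>0$ and $s'>0$ near the origin. If $Q(0)\le0$, the equation $Q'=2\gamma uwQ-2ww'$ gives $Q<0$ for small $r>0$. Then $Y_+>0$ there, contrary to (a). So $K>0$ near the origin in every case.

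Suppose that $K$ has a first zero. There $\cos\chi\ne0$, $\zeta=2m\tan\chi$ and $G=2m/\cos\chi$. Let $S=rs'/s$. Using $r\chi'=S\sin\chi$ and $r\zeta'=\zeta-\beta rq(G-1)$, we find

$$0\ge rK'=\zeta(S-\cos\chi)+\beta rq\,(2m-\cos\chi).\tag{14}$$

If $\cos\chi>0$, then $\zeta>0$, and (14) gives $S<1\le2m$. Put $\tau=\tan(\chi/2)<1$. We have

$$S+2m=\frac{rP}{s}+rQs,\qquad \frac{4m\tau^2}{1-\tau^2}=\tau\zeta=\tau^2\frac{rP}{s}-rQs .$$

Eliminating $P$,

$$(1+\tau^2)\,rQs=\tau^2(S+2m)-\frac{4m\tau^2}{1-\tau^2}<0 .$$

So $Q<0$. It follows that $P-\lambda Q\ge P-Q/\lambda=\zeta/(r\sqrt\lambda)>2ms/r$. Thus $Y_+>0$, contrary to (a).

If $\cos\chi<0$, then $\zeta<0$ and $\beta rq=r\nu-\zeta\ge-\zeta$. So (14) gives $\zeta(S-2m)\le0$, and hence $s'>0$. The ratio $\tilde q/q$ is nonincreasing in $s$, so

$$\frac{r\tilde q'}{\tilde q}\le G-1<-2(\ell+1).$$

Thus $Y_-<0$, contrary to (b). Therefore $K>0$ for all $r>0$.

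Lemma 4 now gives all the uniqueness statements. For $\ell=0$ in region A and at T, the uniform state also satisfies its hypotheses, so no nodeless solution exists there. This completes the proof of Theorem 1 and of the corresponding part of Theorem 4.

### A.5 Core size

We prove Theorem 3 for all $\ell\ge0$. Take any sequence of nodeless B-vortices with $\Lambda\downarrow1$. Each has $E_\infty=1/(4\Lambda)$. The constants $c,C>0$ below do not depend on $\Lambda$. Let $R$ be the first radius at which $\theta=\pi/4$.

*Step 1: $R\to\infty$.* The values of $\alpha$ stay in a compact subset of $(0,\infty)$. By joint openness, any limit point is neither an undershoot nor an overshoot at $\Lambda=1$. It therefore gives a nodeless solution or the uniform state. By Lemma 3, that solution has $\theta<\pi/4$ everywhere. Hence $R\to\infty$.

*Step 2: local limits.* Every interval $[r/2,r]$ contains a point with $|\theta'|\le\pi/r$. At that point, (6) and $N\le\Lambda$ give $E\ge1/(4\Lambda)-C/r$. By (9), $\hat E$ increases to $1/(4\Lambda)$, so

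$$|E(r)-1/(4\Lambda)|\le C/r .$$

Translates about any points tending to infinity therefore have subsequences converging to solutions of (10) with $\Lambda=1$ and $E_\infty=\frac14$. In this limit $N=1-k^2\sin^22\vartheta$. The only such solutions are the constants $0$ and $\pi/2$, and the walls

$$\vartheta'=\pm k\sin2\vartheta ,$$

which cross $\pi/4$ transversally.

*Step 3: there is only one crossing.* Suppose that $\theta$ first returns to $\pi/4$ at $R_2>R$. By Rolle's theorem or the mean value theorem, some $r_1\in[\max(R,R_2/2),R_2]$ has $|\theta'(r_1)|\le\pi/R_2$.

Put $\eta=\pi/2-\theta(r_1)\le\pi/4$. At $r_1$ we have $\Lambda-N\ge(1-\gamma)\sin^2\eta$, $h\ge1-C\eta/R_2$ and $I\le C\eta$. So (6) gives

$$\hat E(r_1)\ge\frac1{4\Lambda}+c\eta^2-\frac{C\eta}{R_2}-\frac C{R_2^2}\ge\frac1{4\Lambda}-\frac{C'}{R_2^2}.$$

By Step 2 and (9), the wall at $R_2$ raises $\hat E$ by at least $c/R_2$. For $\Lambda$ near 1 this contradicts $\hat E\le1/(4\Lambda)$.

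*Step 4: a sum rule.* By Steps 2 and 3, local limits taken far from both $0$ and $R$ cannot be walls. Hence there are fixed $r_0$ and $L$ such that, for $\Lambda$ near 1,

$$D\ge\tfrac12\ \text{ on }[r_0,R-L],\qquad D\le-\tfrac12\ \text{ on }[R+L,\infty).$$

The weight $W(r)=\exp\big(\kappa\int_R^rD\big)$ therefore obeys $W\le Ce^{-c|r-R|}$ on $[0,\infty)$.

By (12), $(WX)'=\kappa W(\bar\mu-\delta r\Gamma)$. Also $|X|\le C(1+r)$. Integrating gives the exact relation

$$\delta\int_0^\infty rW\Gamma\,dr=\bar\mu\int_0^\infty W\,dr+\frac{2m}{\kappa}W(0).\tag{15}$$

By dominated convergence, $\delta R\to\int W\big/\int W\Gamma$, where both integrals are taken on the rising wall.

On that wall, (5) gives $\Sigma=n=(1+k\sin2\vartheta)^{-1}$, so $\Sigma+\kappa p=1$. The limit of (11) is then $p'=\kappa Dp$, so $W$ is proportional to $p$. Moreover $p\,dr=n\,d\vartheta/(2k)$ and $\Gamma=2n(k+\sin2\vartheta)$. The two integrals needed are

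$$\int_0^{\pi/2}\frac{d\vartheta}{1+k\sin2\vartheta}=\frac{\arccos k}{\sqrt{1-k^2}},\qquad\int_0^{\pi/2}\frac{(k+\sin2\vartheta)\,d\vartheta}{(1+k\sin2\vartheta)^2}=1 .$$

Hence $2\delta R\to\arccos k/\sqrt{1-k^2}$. Since $2\delta=(\Lambda-1)/\sqrt\Lambda$, this is (4). ∎
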